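# Twisted Winding Elements and Torsion Points over Cyclotomic $\mathbb Z_p$-Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell$ be a prime exceeding an absolute constant and let $\chi$ be a non-trivial character of the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$, where $p\ne\ell$ is odd. We show that some weight two newform of level $\ell$ has non-zero central value after twisting by $\chi$. No relation between $p$ and $\ell$ is required unless $\chi$ has order $p^2$. The main tool is a rigidity theorem for integral chains on $X_1(\ell)$ whose periods are dominated by central values. Outside the second layer, we deduce a bound independent of $p$ for the torsion primes $\ell\neq p$ of elliptic curves over these extensions with bad reduction at $p$.

## 1. Introduction

Mazur [Maz77] determined the possible torsion subgroups of elliptic curves over $\mathbb Q$, and Merel [Mer96] bounded the torsion over a number field in terms of its degree. One would like to know for which families of fields the dependence on the degree can be removed. We consider the layers of the cyclotomic $\mathbb Z_p$-extensions, letting $p$ vary.

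Let $p$ be an odd prime, $\mathbb Q_\infty$ the $\mathbb Z_p$-extension of $\mathbb Q$ and $\mathbb Q_n$ its layer of degree $p^n$. When $E$ is defined over $\mathbb Q$, the groups $E(\mathbb Q_\infty)_{\rm tors}$ are classified in [CDKN]. For curves defined higher in the tower, there is the following question.

**Question 1.1.** Are the primes dividing $\#E(\mathbb Q_\infty)_{\rm tors}$ bounded independently of $p$ and of the elliptic curve $E/\mathbb Q_\infty$?

To apply Mazur's formal immersion method [Maz78], one needs a part of $J_1(\ell)$ which gains no points in $\mathbb Q_n$. By Kato [Kat], this follows from the non-vanishing of a twisted $L$-value; Merel [Mer01] argues in this way over $\mathbb Q(\mu_\ell)$. The difficulty is that the conductor of our twist is unrelated to $\ell$. Averaging over newforms, as in [Duk], requires the level to be large in terms of the conductor. Averaging over conjugate characters, as in [Roh] and [Chi], requires the opposite. The strongest result of the second kind known to us is due to Paşol and Ţurcaş [PT]. It treats characters of order at least $p^3$ when $p$ is large in terms of the form.

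Our results hold under the following condition, which concerns only the second layer.

* **Assumption (A):** Either $n\neq2$ or $p\le\ell^5$.

**Theorem 1.2.** *There is an absolute constant $\ell_0$ with the following property. Let $\ell\ge\ell_0$ be a prime, $p\ne\ell$ an odd prime and $\chi$ a character of $\mathrm{Gal}(\mathbb Q_\infty/\mathbb Q)$ of order $p^n>1$. Under assumption (A), there is a newform $f\in S_2(\Gamma_1(\ell))$ with $L(f,\chi,1)\ne0$.*

For a given $\ell$, assumption (A) can be dropped for all but finitely many $p$ (Proposition 5.5).

**Theorem 1.3.** *Let $E/\mathbb Q_\infty$ be an elliptic curve with a point $P\in E(\mathbb Q_\infty)$ of prime order $\ell\ge\ell_0$, $\ell\ne p$. Let $\mathbb Q_n$ be the field of definition of the point $(E,P)$ on $X_1(\ell)$. Under assumption (A), $E$ has good reduction at $p$ and*
$$p^{1/7}\le\ell\le(1+\sqrt p)^2.$$

In particular, in every layer the torsion primes are at most $\max\{\ell_0,(1+\sqrt p)^2\}$. For curves with bad reduction at $p$, those different from $p$ are at most $\max\{\ell_0,p^{1/5}\}$, and they are less than $\ell_0$ unless $n=2$.

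This falls short of a full answer to Question 1.1. We do not treat $p=2$, $\ell=p$, good reduction in the displayed range, or the second layer when $p>\ell^5$.

Let us explain the case $n=1$, which is the hardest. If all the twisted values vanish, then $(T_p-1)(T_p-\langle p\rangle)\{0,\infty\}$ is divisible by $p$ in integral homology. Each period of the quotient is at most $9$ times the corresponding central value in absolute value. A comparison of divisibility by $p$ with archimedean size also underlies the work of Geng and Zhai on $\mu$-invariants [GZ]. We prove that any chain with this property is obtained from $\{0,\infty\}$ by a small Hecke operator, up to a chain with zero periods (Theorem 3.1). The congruence thereby becomes an identity, which we refute by three arguments according to the size of $p$.

Section 2 sets up notation and collects the averages we use. The rigidity theorem occupies Section 3. We prove Theorem 1.2 for the first layer in Section 4 and for the others in Section 5. Theorem 1.3 is deduced in Section 6.

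## 2. Background

Throughout, $\ell$ is a sufficiently large prime and $e(x)=e^{2\pi ix}$. All estimates are uniform in $p$ and $n$.

### 2.1 Modular symbols

Put $X=X_1(\ell)$, $Y=Y_1(\ell)$, $G=(\mathbb Z/\ell)^\times/\pm1$ and $\mathcal M=H_1(X,\text{cusps};\mathbb Z)$. For $x\in\mathbb Q/\mathbb Z$, write $[x]=\{x,\infty\}\in\mathcal M$. For $\xi\in\mathcal M$ and a cusp form $h=\sum a_m(h)e(mz)$ of weight two, set $\xi(h)=-2\pi i\int_\xi h\,dz$. Thus $[0](h)=L(h,1)$.

For a prime $r\neq\ell$,
$$T_r[x]=\sum_{j\bmod r}[(x+j)/r]+\langle r\rangle[rx].\tag{1}$$
The cusps are $\langle d\rangle(\infty)$ and $\langle d\rangle(0)$ with $d\in G$, and
$$T_r(\infty)=(r+\langle r\rangle)(\infty),\qquad T_r(0)=(1+r\langle r\rangle)(0).\tag{2}$$
If $(q,a\ell)=1$ and $NN'=\ell q^2$, cutting the path at height $1/N$ gives
$$[a/q](h)=\sum_m\frac{a_m(h)}m\,e\Big(\frac{ma}q\Big)e^{-2\pi m/N}-\sum_m\frac{a_m(h')}m\,e\Big(-\frac{m\overline{\ell a}}q\Big)e^{-2\pi m/N'}.\tag{3}$$
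Here the bar denotes the inverse modulo $q$, and $h'$ is the image of $h$ under the Fricke involution and a diamond operator depending only on $q$. If $h$ is a newform, then $|a_m(h')|=|a_m(h)|$.

### 2.2 Harmonic averages

Let $\langle f,h\rangle=4\pi\int_Yf\bar h\,dx\,dy$. The newforms $f=\sum a_me(mz)$ form an orthogonal basis of $S_2(\Gamma_1(\ell))$. We write $\mathbf E\,\alpha_f=\sum_f\alpha_f/\langle f,f\rangle$. For a character $\epsilon$ of $G$, we let $\mathbf E_\epsilon$ be $|G|$ times the same sum restricted to nebentypus $\epsilon$, so that $\mathbf E$ is the mean of the $\mathbf E_\epsilon$.

The Petersson formula [IK, Chapter 14] and Weil's bound give
$$\mathbf E_\epsilon\,\overline{a_m}a_k=m\,\delta_{mk}+O\big(mk\,(m,k)^{1/2}\ell^{-3/2}\big).\tag{4}$$
For moduli divisible by $\ell^2$, the extra factor $\ell^{1/2}$ in the bound of [KnL, Theorem 9.2] is harmless.

For $\xi\in\mathcal M$, put $h_\xi=\mathbf E\,\overline{\xi(f)}f$ and $\|\xi\|^2=\langle h_\xi,h_\xi\rangle=\mathbf E|\xi(f)|^2$. If $\xi$ is a cycle, then $2\,\mathrm{Re}(h_\xi\,dz)$ is its harmonic Poincaré dual up to sign. In particular, this form has integral periods.

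**Lemma 2.1.** *If $m$ and the denominator of $x$ are at most $\ell^{1/100}$, then $\mathbf E_\epsilon\,\overline{a_m}\,[x](f)=e(mx)+O(\ell^{-1/3})$.*

*Proof.* Take $N=\ell^{11/10}$ in (3). The second sum is exponentially small. Applying (4) to the first gives the main term with an error $O(m^{3/2}N\ell^{-3/2})$. ∎

**Lemma 2.2.** *For squarefree $k,k'\le\ell^{1/100}$,*
$$\mathbf E\,a_k\overline{a_{k'}}\,|L(f,1)|^2=\operatorname*{Res}_{u=0}\frac2u\Big(\frac{\ell}{4\pi^2}\Big)^u\Gamma(1+u)^2\zeta(1+2u)\prod_{r\mid kk'}g_r(u)+O(\ell^{-1/3}),$$
*where $g_r(u)=r+r^{-2u}$ if $r\mid(k,k')$ and $g_r(u)=r^{-u}$ otherwise. In particular, $\|[0]\|^2\ll\log\ell$.*

*Proof.* The functional equation gives
$$|L(f,1)|^2=\frac2{2\pi i}\int_{(1)}\Big(\frac\ell{4\pi^2}\Big)^u\Gamma(1+u)^2\sum_{m,m'}\frac{a_m\overline{a_{m'}}}{(mm')^{1+u}}\frac{du}u.$$
The terms with $mm'>\ell^{1+o(1)}$ are negligible. Insert $a_ka_m=\sum_{d\mid(k,m)}\epsilon(d)d\,a_{km/d^2}$ and its analogue for $k',m',d'$, and apply (4). The errors total $O((kk')^2\ell^{-1/2+o(1)})$.

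Averaging the diagonal over $\epsilon$ forces $d=d'$ and $km=k'm'$. We are left with the series
$$\sum_{km=k'm'}\frac{km}{(mm')^{1+u}}\sum_{d\mid(k,k',m,m')}1=\zeta(1+2u)\prod_{r\mid kk'}g_r(u).$$
Now move the contour to $\mathrm{Re}\,u=-1/2$. ∎

### 2.3 Hecke polynomials

Let $\mathcal R=\mathbb Z[G][t_r:r\ne\ell\text{ prime}]$. It acts on $\mathcal M$ through $t_r\mapsto T_r$. By formula (1), it also acts on the free $\mathbb Z[G]$-module $\mathcal S$ on symbols $[x]$, $x\in\mathbb Z_{(\ell)}/\mathbb Z$, compatibly with the map $\mathcal S\to\mathcal M$.

We say that $t\in\mathcal R$ has *size at most $B$* if its monomials $\prod t_r^{k_r}$ satisfy $\prod r^{k_r}\le B$ and the absolute values of its integer coefficients sum to at most $B$. An element of $\mathcal S$ is *invariant* if the coefficient of $[x]$ depends only on the denominator of $x$.

Define $\tau_m$ multiplicatively by $\tau_r=t_r-\langle r\rangle$ and $\tau_{r^{k+1}}=t_r\tau_{r^k}-r\langle r\rangle\tau_{r^{k-1}}$ for $k\ge1$. The $\tau_m$ form a $\mathbb Z[G]$-basis of $\mathcal R$. By induction, $\tau_m$ has size at most $m$ and
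$$\tau_m[0]=\sum_{a\bmod m}[a/m].\tag{5}$$
Hence $t\mapsto t[0]$ identifies $\mathcal R$ with the invariant elements of $\mathcal S$.

Let $\mu$ be a function on the elements of $\mathbb Q/\mathbb Z$ with denominator at most $H$, where $H\geq2$. Put $\hat\mu(m)=\sum_x\mu(x)e(mx)$. There are at most $H^2$ such points, mutually $H^{-2}$ apart, so averaging $\hat\mu(m)e(-mx)$ over $m$ gives
$$\max_x|\mu(x)|\ll\max_{1\le m\le H^5}|\hat\mu(m)|.\tag{6}$$
The next statement is a variant of VanderKam's linear independence theorem [Van].

**Corollary 2.3.** *If $\nu\in\mathcal S$ has denominators at most $\ell^{1/1000}$ and $\nu(f)=0$ for all $f$, then $\nu=0$.*

*Proof.* Apply a character $\epsilon$ to the coefficients of $\nu$ to obtain a function $\mu$. With $H=\ell^{1/1000}$, Lemma 2.1 and (6) give $\max|\mu|\ll H^2\ell^{-1/3}\max|\mu|$. So $\mu=0$ for every $\epsilon$. ∎

### 2.4 Twisted values

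A character $\chi$ as in Theorem 1.2 has conductor $q=p^{n+1}$. Its kernel in $(\mathbb Z/q)^\times$ is the subgroup $\Delta$ of order $p-1$. For a unit $a$, put $\Theta(a)=\sum_{\eta\in\Delta}[\eta a/q]\in\mathcal M$.

**Lemma 2.4.** *If $L(f,\chi,1)=0$ for all $f$, then $\Theta(a)$ depends only on $a$ modulo $q/p$.*

*Proof.* The twisted winding element $\sum_a\bar\chi(a)[a/q]$ is a cycle on which all holomorphic differentials vanish. It is invariant under $z\mapsto-\bar z$, so the antiholomorphic ones vanish on it too. Hence it is zero in $\mathcal M\otimes\mathbb C$. Since $\mathcal M$ is free over $\mathbb Z$, the polynomial $\sum_{0\le i<p^n}\Theta((1+p)^i)Z^i$ is divisible by the $p^n$th cyclotomic polynomial. This is the assertion. ∎

### 2.5 Coefficient fields

We write $K_f$ for the coefficient field of $f$.

**Lemma 2.5.** *If $p>\ell$, there is a newform with trivial character such that $L(f,1)\ne0$ and $a_p\ne1$.*

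*Proof.* Otherwise $(T_p-1)[0]$ has zero periods on $X_0(\ell)$, so its boundary $p((\infty)-(0))$ is principal. But the order of $(\infty)-(0)$ is the numerator of $(\ell-1)/12$ [Maz77], which lies strictly between $1$ and $p$. ∎

**Lemma 2.6.** *We have $K_f\cap\mathbb Q(\mu_{p^\infty})=\mathbb Q$ if $p>\ell^7$, or if $p>\ell^5$ and $f$ has trivial character.*

*Proof.* By the valence formula, the algebraic integers $\epsilon(d)a_m$ with $m\le\ell$ span $K_f$. Hadamard's inequality bounds the root discriminant of $K_f$ by $[K_f:\mathbb Q]\,\ell^{1+o(1)}$. The degree is at most $\ell^2$, and at most $\ell$ for trivial character. On the other hand, a non-trivial subfield of $\mathbb Q(\mu_{p^\infty})$ has root discriminant at least $\sqrt p$. ∎

## 3. Chains dominated by the winding element

In this section, we fix $C>0$, on which implied constants may depend, and prove the following.

**Theorem 3.1.** *Let $\ell$ be sufficiently large. Suppose that $\xi\in\mathcal M$ satisfies $|\xi(f)|\le C|L(f,1)|$ for all newforms $f$. Then there is $t\in\mathcal R$ of size $\ell^{o(1)}$ such that $\xi-t[0]$ has zero periods.*

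In Sections 3.2–3.4, $s$ denotes a *cycle* satisfying this hypothesis, $h=h_s$ and $\omega=2\,\mathrm{Re}(h\,dz)$. Note that $\|s\|^2\ll\log\ell$. Integrals and pointwise norms on $Y$ refer to the hyperbolic metric, so $|\omega|\asymp y|h|$. We often use the mean value inequality: for $\kappa\in\{3/2,2\}$, the value of $(y|h|)^\kappa$ at a point of the upper half plane is bounded by a constant times its integral over the surrounding unit disc.

### 3.1 Resonators

We use the resonance method of Soundararajan [Sou] to pick out small central values. Let $J$ be an integer with $(\log\ell)^{1/30}\le J\le(\log\ell)^{1/3}$. For $J<j\le2J$, let $P_j$ consist of at least half of the primes in $(2^j,2^{j+1}]$. Put $\beta_j=(\sum_{r\in P_j}1/r)^{-1/2}\asymp\sqrt J$ and
$$M=\prod_j\Big(1-\beta_j\sum_{r\in P_j}\frac{T_r}r\Big)=\sum_kM_kT_k.$$
Here $|M_k|\le1$, and $k$ is squarefree and at most $2^{3J^2}=\ell^{o(1)}$. Let $M_f$ be the eigenvalue of $M$ on $f$.

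**Lemma 3.2.** *For an absolute $c>0$, we have $\mathbf E|M_f|^2\ll2^J$ and $\|M[0]\|^2\ll2^Je^{-2c\sqrt J}$.*

*Proof.* The first bound follows from (4). For the second, sum Lemma 2.2 against $M_kM_{k'}$. The product over $r\mid kk'$ is replaced by
$$\prod_j\Big(1+\Big(1-\beta_j\sum_{r\in P_j}r^{-1-u}\Big)^2\Big).$$
On the circle $|u|=1/\log\ell$, the inner sum is $\beta_j^{-2}(1+o(1))$. So the $j$th factor has modulus at most $2-\beta_j^{-1}$. The rest of the contour integral costs $O(\log\ell)$, which is absorbed by decreasing $c$. ∎

### 3.2 Integral harmonic forms

As $\omega$ has integral periods, it has a primitive $\theta:X\to\mathbb R/\mathbb Z$. Let $\tilde\theta$ be its lift to $(-1/2,1/2]$.

**Lemma 3.3.** *For a suitable constant of integration, $\int_Y\tilde\theta^2\ll\|s\|^2$ and $\int_Y|\omega|^{3/2}\ll\|s\|^2$.*

*Proof.* Let $u_0$ be the mean of $e(\theta)$. Selberg's bound $\lambda_1\ge3/16$ [Sel] gives $\int|e(\theta)-u_0|^2\ll\int|\omega|^2\ll\|s\|^2$. Choose the constant so that $u_0\ge0$. Then $|e(\theta)-1|\le2|e(\theta)-u_0|$, and the first bound follows.

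If $F$ is a smooth function of mean zero on $\mathbb R/\mathbb Z$, then $F(\theta)\omega$ is exact on $X$, hence orthogonal to $\omega$. So $\theta$ pushes the measure $|\omega|^2$ forward to a multiple of Lebesgue measure. The set $Z_i=\{2^{-i-1}<|\tilde\theta|\le2^{-i}\}$ therefore has $|\omega|^2$-mass $O(2^{-i}\|s\|^2)$, while its area is $O(4^i\|s\|^2)$. By Hölder's inequality, $\int_{Z_i}|\omega|^{3/2}\ll2^{-i/4}\|s\|^2$. Now sum over $i$. ∎

### 3.3 Edges of large height

The oriented Farey edges $\gamma\{0,\infty\}$ of $X$ are indexed by the bottom rows $x=\pm(c_1,c_2)$ modulo $\ell$ of matrices $\gamma\in SL_2(\mathbb Z)$. The dual edge $x^*$ is the image under $\gamma$ of the geodesic arc from $e^{2\pi i/3}$ to $e^{\pi i/3}$. The *height* of $x$ is the least value of $\max(|C_1|,|C_2|)$ over coprime integers with $(C_1:C_2)=(c_1:c_2)$ in $\mathbb P^1(\mathbb F_\ell)$.

Take $J=\lfloor(\log\ell)^{1/20}\rfloor$ and $R=2^{3J^2}$, and let each $P_j$ contain all the primes in its range.

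**Proposition 3.4.** *If $x$ has height greater than $R^4$, then $|\omega|\ll e^{-c\sqrt J}$ on $x^*$.*

*Proof.* A point $\gamma z$ of $x^*$ corresponds to the lattice $\Lambda=\mathbb Zz+\mathbb Z$ with the marked point $Q=(c_1z+c_2)/\ell$, where $z$ lies in a fixed compact set. Any lattice $\Lambda'$ which is commensurable with $\Lambda$ and agrees with it at $\ell$ inherits $Q$.

View $h$ as a function of marked lattices, homogeneous of degree $-2$, and put $\tilde h(\Lambda')=\mathrm{covol}(\Lambda')\,h(\Lambda',Q)$. Then $|\tilde h|=y|h|$. In this normalisation, $T_r$ is the sum over overlattices of index $r$, and its adjoint is the sum over sublattices of index $r$. Thus
$$\widetilde{M^*Mh}(\Lambda)=\sum_{\Lambda'}b(\Lambda')\tilde h(\Lambda'),\tag{7}$$
where $k\Lambda\subset\Lambda'\subset k'^{-1}\Lambda$ for some $k,k'\le R$, and the covolume of $\Lambda'$ is within a factor $R$ of that of $\Lambda$.

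We claim that the unit discs in $Y$ about the points $(\Lambda',Q)$ are embedded and disjoint. If not, there is a real-linear map $\phi\ne1$ of bounded dilatation carrying one of these marked lattices to another, possibly the same. In the basis $z,1$, it has rational entries of size $O(R)$ and a common denominator $d\le R^2$. The non-zero integer matrix $d(\phi-1)$ has entries $O(R^3)$ and kills $(c_1,c_2)$ modulo $\ell$. This contradicts the hypothesis on the height, and proves the claim.

The coefficient of $\Lambda$ in (7) is $b(\Lambda)=\sum_kM_k^2\sigma_1(k)\asymp2^J$. By the claim, Cauchy's inequality, the mean value inequality and Lemma 3.2, the left side of (7) is
$$\ll b(\Lambda)^{1/2}\|Ms\|\ll2^Je^{-c\sqrt J}.$$

The coefficients $b(\Lambda')$ factor over the blocks $P_j$. Apart from the identity, block $j$ contributes $2(r+1)$ lattices of weight $-\beta_j/r$ for each $r$, and at most $(r+1)(r'+1)$ lattices of weight $\beta_j^2/(rr')$ for each pair $r,r'$. The absolute values of the cubes of these weights sum to $O(J^22^{-j})$. Hence
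$$\sum_{\Lambda'\ne\Lambda}|b(\Lambda')|^3\ll b(\Lambda)^3J^22^{-J}.$$
By the claim and Lemma 3.3, $\sum|\tilde h(\Lambda')|^{3/2}\ll\log\ell$. So, by Hölder's inequality, the terms $\Lambda'\ne\Lambda$ contribute $O(2^{3J/4}\log\ell)$ to (7). Dividing by $b(\Lambda)$, we are done. ∎

**Corollary 3.5.** *The cycle $s$ is the image of an element $\nu\in\mathcal S$ with denominators at most $H=R^5$ whose integer coefficients have absolute sum $O(\log\ell)$.*

*Proof.* If $x^*$ runs from $v$ to $v'$, put
$$n_x=\int_{x^*}\omega-\tilde\theta(v')+\tilde\theta(v)\in\mathbb Z.$$
This cochain represents $\omega$ in $H^1(Y,\mathbb Z)$. By duality, $s=\pm\sum n_xx$ in $\mathcal M$, with one orientation chosen for each edge. Discs of fixed radius about the vertices have bounded overlap in the upper half plane, and $|\tilde\theta|$ has gradient at most $|\omega|$. The mean value inequality and Lemma 3.3 therefore give
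$$\sum_v\tilde\theta(v)^2\ll\log\ell,\qquad\sum_xn_x^2\ll\log\ell.\tag{8}$$

Suppose that $x=(c_1,c_2)$ has height greater than $R^5$. The edges $(c_1,c_2+kc_1)$ with $0\le k\le\log^2\ell$ are distinct and have height greater than $R^4$. Their duals form a path through $\gg\log^2\ell$ vertices. By Proposition 3.4, $\theta$ varies by $o(1)$ along it. Then (8) forces $\tilde\theta=o(1)$ on this path, so $n_x=0$.

Each remaining edge is a diamond translate of one given by a matrix with bottom row $(C_1,C_2)$, $|C_i|\le H$. It is thus of the form $\langle d\rangle([a/C_2]-[a'/C_1])$, where a term with zero denominator is omitted. ∎

### 3.4 Invariance

**Proposition 3.6.** *The element $\nu$ is invariant. Consequently, $s=t[0]$ for some $t\in\mathcal R$ of size $\ell^{o(1)}$.*

*Proof.* Write $\nu=\sum\nu_d(x)\langle d\rangle[x]$, and let $D\subset G$ be the set of $d$ with $\nu_d\ne0$. We use a new resonator, with $J=\lfloor(\log\ell)^{1/3}\rfloor$. Then $\log H=o(\sqrt J)$.

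A ratio of two elements of $D$ is represented by at most one positive integer $b\le2^{3J^2}$. Let $P_j$ contain all the primes in its range except the divisors of these integers. Only $O(\log^3\ell)$ primes are removed.

Using $a_r=\epsilon(r)\overline{a_r}$ and $|a_r|^2=\epsilon(r)\overline{a_{r^2}}+r$, expand $|M_f|^2$ as a combination of terms $\epsilon(b)\overline{a_k}$. Here $b\le2^{3J^2}$ is a product of primes in the $P_j$, and both $k$ and the absolute sum of the coefficients are $\ell^{o(1)}$. The terms with $b=1$ add up to
$$\prod_j\Big(2-\beta_j\sum_{r\in P_j}\frac{\overline{a_r}}r\Big).$$

Fix $d\in D$ and $m\le H^5$, so that $m$ is prime to every $k$. By construction, $d/b\notin D$ for $b\neq1$. Hence Lemma 2.1, averaged over $\epsilon$, gives
$$\mathbf E\,|M_f|^2\,\overline{\epsilon(d)a_m}\,s(f)=\hat\mu(m)+o(1),\qquad\mu=\prod_j\Big(2-\beta_j\sum_{r\in P_j}\frac{r_*}r\Big)\nu_d,$$
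where $r_*$ is the push-forward under $x\mapsto rx$. By Cauchy's inequality and Lemma 3.2, the left side is $O(H^52^Je^{-c\sqrt J})$. By (6), the same bound holds for $\max|\mu|$.

Let $\psi$ be a non-principal character modulo $q'\le H$. Then
$$\sum_a\psi(a)\mu(a/q')=\prod_j\Big(2-\beta_j\sum_{r\in P_j}\frac{\psi(r)}r\Big)\sum_a\psi(a)\nu_d(a/q').$$
For $q'\le\exp\sqrt{\log y}$, we have
$$\sum_{r\le y}\psi(r)\log r=-y^{\rho}/\rho+O\big(y\,e^{-c'\sqrt{\log y}}\big),$$
where the first term occurs only if there is an exceptional real zero $\rho$ [Dav, Chapter 20]. That term is decreasing, so $\mathrm{Re}\sum_{r\in P_j}\psi(r)/r\le O(e^{-c'\sqrt J})$. The product above therefore has modulus $\gg2^J$, and
$$\sum_a\psi(a)\nu_d(a/q')\ll H^6e^{-c\sqrt J}=o(1).$$
By Fourier inversion, the integers $\nu_d(a/q')$ with $(a,q')=1$ are all equal. The last assertion follows from (5) and Möbius inversion. ∎

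### 3.5 Proof of Theorem 3.1

Put $Q_r=(t_r-r-\langle r\rangle)(t_r-1-r\langle r\rangle)$. By (2), $Q_2\xi$ and $Q_3\xi$ are cycles. They satisfy the hypothesis with a larger constant, so $Q_r\xi=u_r[0]$ for $r=2,3$, with $u_r$ of size $\ell^{o(1)}$. Corollary 2.3 shows that $Q_3u_2=Q_2u_3$ in $\mathcal R$.

Divide by $Q_2$, which is monic in $t_2$, to write $u_2=Q_2t+u$ with $\deg_{t_2}u<2$. Since $2^{\deg_{t_2}u_2}\le\ell^{o(1)}$, the quotient $t$ has size $\ell^{o(1)}$. Now $Q_2$ divides $Q_3u$, so $Q_3u=0$ by degrees. As $Q_3$ is monic in $t_3$, we get $u=0$. Thus $Q_2(\xi-t[0])=0$.

It remains to see that $Q_2$ kills no newform. If $a_2$ were $2+\epsilon(2)$ or $1+2\epsilon(2)$, the relation $a_2=\epsilon(2)\overline{a_2}$ would give $\epsilon(2)=1$. Then $a_2=3>2\sqrt2$, which is impossible. ∎

## 4. The first layer

We first prove two lower bounds, which are used for medium and large $p$ respectively.

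### 4.1 Sparse cuspidal divisors

We use here the model of $X$ in which the cusps $\langle d\rangle(\infty)$ are rational and Galois acts on Fourier coefficients at $\infty$. It acts on the cusps $\langle d\rangle(0)$ through all the translations of $G$.

**Proposition 4.1.** *Let $D=\sum_{d\in G}D_d\langle d\rangle(0)$ be a principal divisor with exactly $K\geq1$ non-zero coefficients. Then $\max|D_d|\gg\ell^3/K^3$.*

*Proof.* Let $F=1+b\,e(z)+\cdots$ have divisor $D$. Its coefficients have bounded denominators, and a power of $F$ is a normalised product of Siegel functions. So $b$ is an algebraic integer, by Gauss's lemma (see [KuL, Chapters 2 and 4]).

The logarithmic derivative of $F$ is the Eisenstein series
$$\frac1{2\pi i}\frac{F'}F=\frac1\ell\sum_{m\ge1,\ \ell\nmid m}D_m\sum_{(k,m)=1}(mz+k)^{-2},$$
summed by Hecke's method. Comparing first coefficients, the conjugates of $b$ are
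$$b_g=-\frac{4\pi^2}\ell\sum_{\ell\nmid m}D_{gm}\frac{\mu(m)}{m^2}\qquad(g\in G),$$
where $\mu$ is now the Möbius function. They are non-zero, because $D\ne0$ and $\sum\mu(m)\epsilon(m)m^{-2}\ne0$ for every $\epsilon$. So $\prod_g|b_g|\ge1$.

Let $m_g$ be the least $m$ with $D_{gm}\ne0$. Then $|b_g|\ll K\max|D_d|/(\ell m_g^2)$. Each integer equals $m_g$ for at most $K$ elements $g$, so the geometric mean of the $m_g$ is $\gg\ell/K$. Hence the result. ∎

### 4.2 Integral forms of small norm

Write $\|h\|_0^2=\int_{Y_0(\ell)}|h|^2dx\,dy$.

**Proposition 4.2.** *A non-zero $h=\sum b_me(mz)\in S_2(\Gamma_0(\ell))$ with $b_m\in\mathbb Z$ satisfies $\|h\|_0^2>\ell^{-4/5}$.*

*Proof.* Suppose not. The strip $0<x<1$, $y>1/T$ covers $Y_0(\ell)$ at most $O(1+T/\ell)$ times [Iwa, Lemma 2.10]. For $T\ge\ell$, Parseval's identity gives
$$\sum_{m\le T}|b_m|\le\sum_{m\le T}b_m^2\ll\ell^{1/5}(T/\ell)^2.\tag{9}$$
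By the valence formula, $b_k\ne0$ for some $k\le(\ell+1)/6$. Define $y$ by $e^{2\pi y}=\ell^{1/2}$. For $a\in(\mathbb Z/\ell)^\times$, modularity gives
$$h\Big(\frac{a+iy}\ell\Big)=-y^{-2}\,h\Big(\frac{-\bar a+i/y}\ell\Big).$$
Multiply by $e(-ka/\ell)$ and average over $a$. By (9), the left side becomes $b_k\ell^{-k/(2\ell)}+O(\ell^{-3/10})$. By (9) and Weil's bound for Kloosterman sums, the right side is $O(\ell^{-3/10})$. This is impossible, since $\ell^{-k/(2\ell)}\ge\ell^{-1/10}$. ∎

### 4.3 Indivisibility by $p$

**Theorem 4.3.** *Let $B_p=(t_p-1)(t_p-\langle p\rangle)$. If $\ell$ is sufficiently large, then $B_p[0]\notin p\mathcal M$ for every prime $p\ne\ell$.*

*Proof.* Suppose that $B_p[0]=p\xi$. Since $|a_p|\le2\sqrt p$, Theorem 3.1 applies with $C=9$. So $\xi-t[0]$ has zero periods for some $t$ of size $\ell^{o(1)}$.

*Case 1, $p\le\ell^{1/2000}$.* Corollary 2.3 gives $B_p=pt$ in $\mathcal R$. This is absurd, as $B_p$ is monic in $t_p$.

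*Case 2, $\ell^{1/2000}<p\le\ell^{29/10}$.* By Abel's theorem, the boundary of $\xi-t[0]$ is principal. By (2), its part supported on the cusps $\langle d\rangle(0)$ is $-(p\langle p\rangle^2+\alpha)(0)$, where the coefficients of $\alpha\in\mathbb Z[G]$ have absolute sum $\ell^{o(1)}$.

Subtract its conjugate under an automorphism which moves the cusp $(0)$. We obtain a non-zero principal divisor supported on $\ell^{o(1)}$ of the cusps $\langle d\rangle(0)$, with coefficients at most $2p$ in absolute value. This contradicts Proposition 4.1.

*Case 3, $p>\ell^{29/10}$.* Take $f$ as in Lemma 2.5. Then $(a_p-1)^2/p$ is the eigenvalue of $t$ on $f$, hence an algebraic integer. So the rational integer $\mathrm{Tr}_{K_f/\mathbb Q}((a_p-1)a_m)$ is divisible by $\sqrt p$, and therefore by $p$. Thus
$$h=\frac1p\sum_{\sigma:K_f\to\mathbb R}(a_p^\sigma-1)f^\sigma$$
is non-zero and has integer coefficients. There are at most $\ell$ terms, they are orthogonal, and $\|f^\sigma\|_0^2\le\ell^{1+o(1)}$ by the Rankin–Selberg method. Hence $\|h\|_0^2\le\ell^{2+o(1)}/p$, contradicting Proposition 4.2. ∎

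**Corollary 4.4.** *Theorem 1.2 holds for $n=1$.*

*Proof.* If not, Lemma 2.4 gives $\sum_{p\nmid a}[a/p^2]=p\,\Theta(1)$. By (5), the left side is $(\tau_{p^2}-\tau_p)[0]=(B_p-p\langle p\rangle)[0]$. This contradicts Theorem 4.3. ∎

## 5. The higher layers

In this section, $n\ge2$ and $q=p^{n+1}$. Let $\mathcal E$ be the number of solutions of $\eta_1+\eta_2\equiv\eta_3+\eta_4\pmod q$ in $\Delta$. We use the following results.

* (a) $\mathcal E\ll p^{5/2}$. This follows from [HBK] on reducing modulo $p^2$.
* (b) There is $\delta_0>0$ such that $\sum_{\eta\in\Delta}e(a\eta/p^3)\ll p^{1-\delta_0}$ whenever $p\nmid a$ [BC].
* (c) Let $q=p^3$. If $m_C$ counts the positive integers up to $T$ in a coset $C\in(\mathbb Z/q)^\times/\Delta$, then $\sum_C(m_C-T(p-1)/q)^2\ll p^{o(1)}T$ [PT, Lemma 9].
* (d) Let $\delta>0$. If $K_f\cap\mathbb Q(\mu_{p^\infty})=\mathbb Q$, $\ell(p-1)\mathcal E\le q^{1-\delta}$ and $q$ is large in terms of $\delta$ alone, then $L(f,\chi,1)\ne0$ [PT, Theorem 7].

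### 5.1 Two estimates

**Lemma 5.1.** *For $h\in S_2(\Gamma_1(\ell))$ and $T\ge1$,*
$$\sum_{m\le T}\frac{|a_m(h)|^2}m\ll\Big(1+\sqrt{T/\ell}+T/\ell^2\Big)\langle h,h\rangle.$$

*Proof.* The left side is $\ll\int_YN(z)|h|^2dx\,dy$, where $N(z)$ counts the pairs $(c_1,c_2)\equiv(0,1)\bmod\ell$ with $|c_1z+c_2|^2\le Ty$. After scaling, these are points of a coset of $\ell\Lambda$ in a disc of radius $\sqrt T$, where $\Lambda$ is unimodular.

If they are not collinear, triangulating their convex hull gives $N(z)\ll1+T/\ell^2$. Otherwise $N(z)\ll1+\sqrt{T\,\mathrm y(z)}/\ell$, where $\mathrm y(z)=\max_{\gamma\in SL_2(\mathbb Z)}\mathrm{Im}\,\gamma z$. All cusps have width at most $\ell$, so the mass of $h$ in $\{\mathrm y>\ell(1+u)\}$ is $O(e^{-4\pi u}\langle h,h\rangle)$. Hence $\int_Y\sqrt{\mathrm y}\,|h|^2dx\,dy\ll\sqrt\ell\,\langle h,h\rangle$, and we are done. ∎

**Lemma 5.2.** *Let $A(T)$ count the positive integers up to $T$ which lie in $\Delta$ modulo $q$. For an absolute $\delta_1>0$ and all $T\ge p^{1/5}$, we have $A(T)\ll T^{1/2-\delta_1}+pT/q$.*

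*Proof.* By (b) and the Erdős–Turán inequality, $A(p^{2+\delta})\ll p^{1-\delta}$ for some absolute $\delta\in(0,1/10)$. This settles the range $p^{2-\delta}\le T\le p^{2+\delta}$. The trivial bound $A(T)\le p+pT/q$ settles larger $T$.

For smaller $T$, we take products as in [PT, Section 3.3]. Let $k$ be least with $U=T^k\ge p^{2+\delta/2}$. Then $k\le11$ and $U\le p^{4-\delta/2}$. The divisor bound gives
$$A(T)^k\ll p^{o(1)}A(U)\ll p^{o(1)}(p+U/p^2)\ll U^{1/2}p^{-\delta/5}.\qquad∎$$

### 5.2 The range $p\le\ell^5$

**Proposition 5.3.** *Theorem 1.2 holds if $n\ge2$ and $p\le\ell^5$.*

*Proof.* Suppose not. By Lemma 2.4, $\sum_{p\nmid a}e(-a/q)\Theta(a)=0$. Evaluate this on $h=\mathbf Ef$ using (3). We obtain
$$\sum_m\frac{a_m(h)}mw(m)e^{-2\pi m/N}=\sum_m\frac{a_m(h')}m\mathcal K(m)e^{-2\pi m/N'},\tag{10}$$
where, with $S$ the Kloosterman sum,
$$w(m)=\mathbf 1_{m\in\Delta\bmod q}-\frac1p\mathbf 1_{m\in\Delta\bmod q/p},\qquad\mathcal K(m)=\frac1q\sum_{\eta\in\Delta}S(1,\eta m\bar\ell;q).$$
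By (4), $\langle h',h'\rangle=\langle h,h\rangle\ll1$ and $a_m(h)=\delta_{m1}+O(m\ell^{-3/2})$. Also $a_m(h),a_m(h')\ll m^{1/2+o(1)}$.

If $q\le\ell^{1/5}$, take $N=\ell^{29/20}$. The left side of (10) is $1-1/p+o(1)$ and the right side is exponentially small, a contradiction. So assume $q>\ell^{1/5}$, and take
$$N=q^{2-1/200}/p^2,\qquad N'=\ell p^2q^{1/200}.$$

On the left, the terms $m\le\ell$ give $1-1/p+o(1)$. By Lemma 5.2, a dyadic range $m\asymp T\ge\ell$ gives
$$\ll T^{-1/2+o(1)}\big(T^{1/2-\delta_1}+pT/q\big)e^{-T/N}.$$
These bounds sum to $o(1)$, since $p\sqrt N/q=q^{-1/400}$.

On the right, Cauchy's inequality and Lemma 5.1 bound the square of the contribution of $T/2<m\le T$ by a constant times
$$\frac1T\Big(1+\sqrt{T/\ell}+T/\ell^2\Big)e^{-T/N'}\sum_{m\le T}|\mathcal K(m)|^2.\tag{11}$$
We use the evaluation of Kloosterman sums to prime power moduli [IK, Section 12.3]. It shows that $\mathcal K(m)=0$ for $p\mid m$, and that otherwise
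$$|\mathcal K(m)|=q^{-1/2}\Big|\sum_{\eta\in\Delta}\Big(\frac\eta p\Big)^{n+1}e(2v\eta/q)\Big|,\qquad v^2\in m\bar\ell\Delta.$$
So $|\mathcal K|^2\le p^2/q$. If $n\ge3$, then (11) is
$$\ll p^2q^{-1+1/200}(p+p^2/\ell)\ll q^{-1/20+1/200}.$$

If $n=2$, orthogonality in $v$ and (a) give $\sum_C|\mathcal K(C)|^2\le1$ and $\sum_C|\mathcal K(C)|^4\ll p^{-3/2}$, where $C$ runs over the cosets of $\Delta$. By (c),
$$\sum_{m\le T}|\mathcal K(m)|^2\ll T/p^2+T^{1/2}p^{-3/4+o(1)}.$$
Then (11) is
$$\ll q^{1/200+o(1)}\big(\ell^{-1}+p^{-3/4}+p^{1/4}\ell^{-3/2}\big)\ll q^{-1/60+1/200+o(1)}.$$

Only $O(\log q)$ dyadic ranges matter, so in both cases the right side of (10) is $o(1)$. This is a contradiction. ∎

### 5.3 The range $p>\ell^5$

**Corollary 5.4.** *Theorem 1.2 holds.*

*Proof.* It remains to treat $n\ge3$ and $p>\ell^5$. Take any $f$ with trivial character. By (a), $\ell p\mathcal E\ll p^{37/10}\le q^{37/40}$. So Lemma 2.6 and (d) apply. ∎

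For the second layer we only have the following, which is not uniform in $\ell$. At supersingular primes, the proof separates the even and odd layers, as in the work of Kurihara [Kur] and Pollack [Pol].

**Proposition 5.5.** *For fixed $\ell\ge\ell_0$ and all but finitely many $p$, the conclusions of Theorems 1.2 and 1.3 hold without assumption (A).*

*Proof.* The proof of Theorem 1.3 below uses (A) only through Theorem 1.2, so it is enough to consider the latter.

For $f$ with trivial character and $L(f,1)\ne0$, the numbers $\varphi(x)=([x]+[-x])(f)/2L(f,1)$ lie in a fractional ideal of $K_f$. Let $p>\ell$ be large enough that these are $p$-integral and $K_f$ is unramified at $p$, for all such $f$. Take $f$ as in Lemma 2.5. The conjugates of $a_p-1$ are smaller than $p$ in absolute value, so $a_p\not\equiv1$ modulo some prime $\mathfrak p\mid p$.

Put $\Theta_k(a)=\sum_{\eta}\varphi(\eta a/p^k)\bmod\mathfrak p$, where $\eta$ runs over $\mu_{p-1}\subset\mathbb Z_p^\times$. Then $\Theta_0=-1$ and $\Theta_1=a_p-2$. For $k\ge1$, formula (1) gives
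$$\sum_{b\bmod p^{k+1},\ b\equiv a\ (p^k)}\Theta_{k+1}(b)=a_p\Theta_k(a)-\Theta_{k-1}(a).$$
By Lemma 2.4, it suffices to show that the left side is not identically zero. If $a_p\equiv0$, this follows by induction on the even and odd $k$ separately. Otherwise its sum over $a\equiv1\bmod p$ is $a_p^{k-1}(a_p-1)^2\ne0$. ∎

## 6. Torsion points

We now let $X$ be the smooth model over $\mathbb Z[1/\ell]$ which classifies pairs $(E,P)$, and let $A$ be its Jacobian. The ring $\mathcal O=\mathrm{End}_{\mathbb Q}(A)$ is an order in $\prod K_f$, the product being over Galois orbits [Rib]. Its rank is $\dim A$.

**Lemma 6.1.** *If $t\in\mathcal O$ kills the image in $\mathrm{Lie}\,A_{\overline{\mathbb F}_p}$ of the tangent line to $X$ at a cusp, then $t\in p\mathcal O$.*

*Proof.* The diamond operators and the Fricke involution normalise $\mathcal O$ and permute the cusps transitively. The formula $a_1(T_mh)=a_m(h)$ and the $q$-expansion principle therefore show that the tangent line generates the Lie algebra over $\mathcal O\otimes\overline{\mathbb F}_p$. Both have dimension $\dim A$, so its annihilator is zero. ∎

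*Proof of Theorem 1.3.* Let $x=(E,P)\in X(\mathbb Q_n)$. By Mazur's theorem, $n\ge1$. Let $\gamma$ generate $\mathrm{Gal}(\mathbb Q_n/\mathbb Q)$, let $\sigma=\gamma^{p^{n-1}}$, and put $y=(x)-(\sigma x)\ne0$.

The point $y$ lies in the kernel $V$ of the trace $A(\mathbb Q_n)\to A(\mathbb Q_{n-1})$. This is a module over $\mathcal O\otimes\mathbb Z[\zeta]$, where $\zeta$ is a primitive $p^n$th root of unity acting as $\gamma$. Let $f$ be given by Theorem 1.2. By [Kat, Corollary 14.3], the abelian variety attached to the newform $f\otimes\chi$ has finitely many rational points. Comparing Tate modules, one field factor of $\mathcal O\otimes\mathbb Q(\zeta)$ cuts out a power of this variety, up to isogeny, in $\mathrm{Res}_{\mathbb Q_n/\mathbb Q}A$.

Hence some non-zero $\tau\in\mathcal O\otimes\mathbb Z[\zeta]$ kills $V\otimes\mathbb Q$. After dividing by a power of $\zeta-1$, we may assume that
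$$\tau=t+(\zeta-1)\tau',\qquad t\in\mathcal O\setminus p\mathcal O.$$

Let $\mathfrak m$ be the maximal ideal in the completion of $\mathbb Q_n$ at $p$. Since $p$ is totally ramified, $y$ lies in the formal group $\hat A(\mathfrak m)$. The torsion subgroup of $\hat A(\mathfrak m)$ is a finite $p$-group. Its $\gamma$-invariants lie in $\hat A(p\mathbb Z_p)$, which is torsion-free as $p$ is odd. So this subgroup is trivial, and $\tau y=0$.

Let $i$ be maximal with $x\equiv\sigma x\bmod\mathfrak m^i$. In
$$\hat A(\mathfrak m^i)/\hat A(\mathfrak m^{i+1})=\mathrm{Lie}\,A_{\mathbb F_p}\otimes\mathfrak m^i/\mathfrak m^{i+1},$$
the class of $y$ spans the tangent line to $X$ at the reduction $\bar x$. The element $\gamma$ acts trivially on this quotient, so $t$ kills that line. By Lemma 6.1, $\bar x$ is not a cusp. Therefore $E$ has good reduction, and $\ell\le\#\bar E(\mathbb F_p)\le(1+\sqrt p)^2$.

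Finally, suppose that $p>\ell^7$. By Lemma 2.6, every $K_f\otimes\mathbb Q(\zeta)$ is a field, so we may take $\tau=t$. The map $\phi:X\to A$, $z\mapsto t((z)-(x))$, then vanishes at the $p$ distinct points $\sigma^jx$ in the residue disc of $\bar x$.

By Weierstrass preparation, its formal coordinates vanish to order at least $p$ at $\bar x$ in the special fibre. The pull-back of any invariant differential thus has a zero of order at least $p-1>2\dim A-2$ on $X_{\mathbb F_p}$, and so is zero. Hence $t$ kills $\mathrm{Lie}\,A_{\mathbb F_p}$, contradicting Lemma 6.1. ∎
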